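\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Choosing the particle perturbation run and rescaling for a binary black hole merger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rescaled particle perturbation (PP) waveforms come close to those of numerical relativity for holes of comparable mass. We treat the mass ratio and background spin of the PP run as quantities to be derived along with the rescaling, and show: (1) Over an inspiral of duration $T$ the barycenter rescaling of Price and Khanna loses phase as $T^{5/8}$. With the mass ratios used until now, the best constant rescaling loses it as $T^{3/8}$, with a coefficient that we find exactly. Every aligned-spin binary has a PP counterpart, given in closed form, for which the loss is $O(T^{1/8})$, and generically no constant rescaling does better. (2) At first order in the symmetric mass ratio $\nu$, exactly one bounded, frequency dependent rescaling turns the PP inspiral into the post-adiabatic one. For nonspinning holes and the usual run it goes from $1-1.2\nu$ at early times to $1-1.251\nu$ at the last stable orbit, while the ringdown requires $1-1.223\nu$. (3) A Schwarzschild run with one constant rescaling can match exactly both the early chirp and the ringing frequency of the spinning remnant. Running at mass ratio $q+1/q$ instead of $q$ nearly achieves this, and reduces the equal-mass error in that frequency from 55\% to 2.3\%.
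\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
Black hole binaries of intermediate mass ratio are targets for the coming gravitational wave (GW) detectors, and they are expensive to evolve with numerical relativity (NR). The particle perturbation (PP) method is much cheaper. A structureless particle drifts through the circular geodesics of a fixed Kerr background, at the rate set by the first-order flux, and then plunges. The surrogate models of Refs.~\cite{Surr2,Surr3,Rink} rest on the finding that such waveforms, with time and amplitude multiplied by constants, agree well with NR even for comparable masses.

We consider quasicircular binaries with dimensionless spins $\chi_1,\chi_2$ along the orbital axis, and set $G=c=M_1+M_2=1$. We write $q=M_1/M_2\geq1$, $X=M_1=1/(1+1/q)$ and $\nu=M_1M_2$. A PP run is specified by its own mass ratio $\tilde q$ and background spin $\tilde a$. Its raw output is a set of modes $\tilde h_{\ell m}(\tilde t)$ of the strain times distance, in units of the background mass. What is compared with NR is
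\begin{equation}\label{rescale}
h^{\rm PP}_{\ell m}(t)=\alpha_{\ell m}\,e^{im\phi_0}\,
\tilde h_{\ell m}\big((t-t_0)/\beta\big)\,,
\end{equation}
where $t_0$ and $\phi_0$ fix the alignment.

The usual choice is $\tilde q=q$, $\tilde a=\chi_1$, for which a change of mass unit gives the ``naive'' values $\alpha=\beta=X$. Price and Khanna~\cite{PK} added the motion of the larger hole about the barycenter, and obtained from Keplerian orbits
\begin{equation}\label{PKscale}
\alpha_{22}=X\,,\qquad\beta=X^{3/2}\,.
\end{equation}
For $q=3$, which will also be our main example, this gives $\beta=0.650$, whereas a fit to a long NR waveform gives $0.707$~\cite{IK}. They also asked how a Schwarzschild background can stand in for a spinning remnant.

Later work has measured the time dependence of the fitted values and obtained them from numerical fits to post-Newtonian (PN) waveforms~\cite{IK}, related them to the size of the smaller hole~\cite{IKsize}, and found that constants fail at an equal-mass merger~\cite{IFK}. The closest work is that of Islam~\cite{Islam}, who takes $\tilde q=1/\nu$, as is common in self-force theory~\cite{vdMP,Wardell}. He relates the fitted inspiral rescaling to $3/5$ of the fractional error in the inspiral rate, and traces a much larger rescaling at merger to the spin of the remnant.

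In these comparisons $\tilde q$ and $\tilde a$ are set in advance. But a rescaled run no longer has the masses of the binary, so there is no reason why it must have their ratio. The purpose of this paper is to find the best choices and the limits on what they can achieve. Our arguments are analytic. They take as given the PN and two-timescale expansions, in the forms stated below, and published remnant data. We have computed no waveforms.

Section~\ref{sec:chirp} sets up a comparison that needs no alignment. The least possible dephasing over a long inspiral is found in Sec.~\ref{sec:early}, the strong-field rescaling in Sec.~\ref{sec:isco}, and the match to the remnant in Sec.~\ref{sec:QNR}. Published fits are discussed in Sec.~\ref{sec:Comp}, and open questions in Sec.~\ref{sec:Conclusions}.

\section{Overall: Chirp rate}\label{sec:chirp}
Let $\phi$ be the orbital phase and $\Omega=\dot\phi$. The standard diagnostic~\cite{Albertini}
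\begin{equation}
Q(\Omega)=\Omega^2/\dot\Omega=d\phi/d\ln\Omega
\end{equation}
determines $\phi(t)$ up to the two alignment constants. In a raw PP inspiral $Q=\tilde q\,Q_0(\tilde\Omega;\tilde a)$, with $Q_0$ independent of $\tilde q$. Since $Q$ is dimensionless, the rescaled run has
\begin{equation}\label{QPP}
Q_{\rm PP}(\Omega)=\tilde q\,Q_0(\beta\Omega;\tilde a)\,.
\end{equation}

For the binary, with $v=\Omega^{1/3}$, PN theory gives~\cite{Blanchet,Arun}
\begin{equation}\label{QPN}
Q=\frac{5}{96\nu v^5}\left[1+Av^2-Bv^3+Cv^4+O(v^5)\right],
\end{equation}
where
\begin{align}
A&=A_0+\tfrac{11}{4}\nu\,,\qquad A_0=\tfrac{743}{336}\,,\nonumber\\
B&=4\pi-S\,,\qquad S=\tfrac1{12}\textstyle\sum_i\chi_i(113M_i^2+75\nu)\,,\nonumber\\
C&=C_0+\tfrac{5429}{1008}\nu+\tfrac{617}{144}\nu^2-\tfrac{79}{8}\nu\chi_1\chi_2\nonumber\\
&\quad-\tfrac{81}{16}\textstyle\sum_iM_i^2\chi_i^2\,,\qquad C_0=\tfrac{3058673}{1016064}\,.
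\end{align}
We take the remainder to be uniform on compact sets of parameters. The function $Q_0$ is the test-mass limit of $\nu Q$. By Eq.~\eqref{QPP}, therefore, $Q_{\rm PP}$ also has the form \eqref{QPN}, with $\nu,A,B,C$ replaced by
\begin{align}
\tilde\nu&=\beta^{5/3}/\tilde q\,,&\tilde B&=\left(4\pi-\tfrac{113}{12}\tilde a\right)\beta\,,\nonumber\\
\tilde A&=A_0\beta^{2/3}\,,&\tilde C&=\left(C_0-\tfrac{81}{16}\tilde a^2\right)\beta^{4/3}\,.\label{tilde}
\end{align}

The two signals sweep through low frequencies at the same rate only if $\tilde\nu=\nu$, that is,
\begin{equation}\label{chirp}
\beta=(\nu\tilde q)^{3/5}\,.
\end{equation}
This is the familiar equality of chirp masses. For $\tilde q=q$ we have $\nu q=X^2$, so $\beta=X^{6/5}$, which is $0.708$ at $q=3$.

The rescaling \eqref{PKscale} instead has $\tilde\nu/\nu=X^{1/2}$, and the naive one has $\tilde\nu/\nu=X^{-1/3}$. If two signals are aligned in phase and frequency, their GW phases differ after $N$ cycles by
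\begin{equation}
\Delta\psi\simeq|\Delta\dot\Omega|\left(\frac{\pi N}{\Omega}\right)^2
=\frac{96\pi^2}{5}|\tilde\nu-\nu|\,v^5N^2
\end{equation}
at leading order. With $q=3$ and the GW period of $280$ used in Ref.~\cite{PK}, this reaches $\pi$ at $N\approx34$ and $N\approx40$ in the two cases. That reference observed about 35 for both.

At leading order a mode with $m\neq0$ has amplitude proportional to $\nu c_nv^n$, where~\cite{DIN}
\begin{equation}
c_n=M_1^{n-1}+(-1)^nM_2^{n-1}\,,
\end{equation}
and $n=\ell$ or $\ell+1$ according as $\ell+m$ is even or odd. The raw PP mode has the same constant multiplying $(\beta^{1/3}v)^n/\tilde q$. Hence
\begin{equation}\label{alpha}
\alpha_{\ell m}=\nu\tilde q\,c_n\,\beta^{-n/3}\,,
\end{equation}
which becomes $c_n\beta^{(5-n)/3}$ when Eq.~\eqref{chirp} holds.

Equation~\eqref{PKscale} satisfies Eq.~\eqref{alpha}, which explains the amplitude agreement found in Ref.~\cite{PK}.\footnote{With the same $\beta$ and $q=3$, Eq.~\eqref{alpha} gives $\alpha_{33}=0.43$. Reference~\cite{PK} measured $0.41$ but predicted $0.54$. Its multipole formula omits the sign $(-1)^\ell$ that arises because the holes are on opposite sides of the barycenter.} But {\em agreement of the quadrupole amplitudes tests only the product $\alpha_{22}\beta^{2/3}$. The chirp rate is what fixes $\beta$, and it leaves $\tilde q$ and $\tilde a$ free.}

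\section{Early cycles: Least possible dephasing}\label{sec:early}
Let $\tau$ be the time remaining until the end of the inspiral, and $\psi(\tau)$ twice the remaining orbital phase. This differs from the phase of the $(2,2)$ mode by a bounded amount, which will not matter. Integration of Eq.~\eqref{QPN} gives
\begin{align}
\tau&=\frac{5}{256\nu v^8}\left[1+\tfrac43Av^2-\tfrac85Bv^3+2Cv^4+O(v^5)\right],\nonumber\\
\psi&=\frac{1+\tfrac53Av^2-\tfrac52Bv^3+5Cv^4}{16\nu v^5}+O(\ln v)\,.
\end{align}
Eliminating $v$ in favor of $y=(256\nu\tau/5)^{1/8}$, we have
\begin{align}
\psi&=\frac{y^5+\tfrac56Ay^3-\tfrac32By^2+\left(\tfrac{15}{4}C-\tfrac5{24}A^2\right)y}{16\nu}+O(\ln\tau)\nonumber\\
&\equiv\sum_{j=1,2,3,5}p_j\,\tau^{j/8}+O(\ln\tau)\,.\label{psi}
\end{align}
The rescaled PP phase $\tilde\psi$ has the same form, with coefficients $\tilde p_j$ built from Eq.~\eqref{tilde}. We put $\Delta_j=p_j-\tilde p_j$.

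For a fixed $\tau_0>0$, we define the dephasing as the largest phase error that remains after the best alignment,
\begin{equation}\label{D}
D(T)=\inf_{s,c}\ \sup_{\tau_0\leq\tau\leq T}\left|\psi(\tau)-\tilde\psi(\tau+s)-c\right|\,.
\end{equation}
Any time shift $s\geq-\tau_0$, that is, any shift that keeps the particle in its inspiral, is allowed. So as to include every fitting procedure, we let $\beta$, $\tilde q$ and $\tilde a$ depend on $T$, within an arbitrarily large but fixed compact set. Below, $K$ denotes constants independent of $T$.

Setting $s=c=0$ gives the upper bound
\begin{equation}\label{upper}
D\leq\sum_j|\Delta_j|\,T^{j/8}+K\ln T\,.
\end{equation}
For a lower bound we must show that a large time shift cannot help. Suppose that, along a sequence $T\to\infty$, some parameters and alignment give a largest error $d=o(T^{5/8})$. Define $\tau_1$ by $\psi(\tau_1)-\psi(\tau_0)=3(d+1)$. By Eq.~\eqref{psi}, $\tau_1\leq K(d+1)^{8/5}$, which is eventually less than $T$. Between $\tau_0$ and $\tau_1$ the shifted PP signal must then accumulate a phase of at least $d+1$. Its frequency obeys $d\tilde\psi/d\tau\leq K\tau^{-3/8}$, so for $s>0$ it accumulates at most $K\tau_1s^{-3/8}$. It follows that
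\begin{equation}
|s|\leq K(d+1)^{8/5}\,.
\end{equation}

Now fix $0<\delta<1$ and set $\tau=w^8T$ with $\delta\leq w\leq1$. On this range the shift changes $\tilde\psi$ by at most
\begin{equation}
K|s|T^{-3/8}\leq K(d+1)\left(\frac{d+1}{T^{5/8}}\right)^{3/5}=o(d+1)\,.
\end{equation}
Therefore, uniformly on $\delta\leq w\leq1$,
\begin{equation}\label{poly}
\Big|\sum_j\Delta_jT^{j/8}w^j-c\Big|\leq d+o(d)+K\ln T\,.
\end{equation}
The coefficients of a polynomial of degree five are bounded by a fixed multiple of its largest absolute value on $[1/2,1]$. Thus, for each $j$,
\begin{equation}\label{lower}
|\Delta_j|\,T^{j/8}\leq K(d+\ln T)\,.
\end{equation}

For fixed parameters, Eqs.~\eqref{upper} and \eqref{lower} show that $D$ lies between positive multiples of $T^{j/8}$, where $j$ is the largest index with $\Delta_j\neq0$. Since $p_5\propto\nu^{-3/8}$, {\em the naive and barycenter rescalings both dephase as $T^{5/8}$, which is a fixed fraction of the accumulated phase.}

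Next we hold $\tilde q$ fixed and optimize $\beta$ and $\tilde a$ for each $T$. The choice \eqref{chirp} shows that the least dephasing $D_{\min}$ is $O(T^{3/8})$. Equation~\eqref{lower} then forces $\Delta_5\to0$, so that $\beta\to(\nu\tilde q)^{3/5}$ and
\begin{equation}
\Delta_3\to\Delta_3^*=\frac{5}{12\nu}\left(\frac{\nu}{5}\right)^{3/8}\left[A-A_0(\nu\tilde q)^{2/5}\right].
\end{equation}
Suppose $\Delta_3^*\neq0$. We divide Eq.~\eqref{poly} by $|\Delta_3^*|T^{3/8}$ and put $u=w^5$. The terms $j=1,2$ vanish in the limit, and what remains is $u^{3/5}$ minus a linear function of $u$.

The best uniform linear approximation to a concave function has an error of half the greatest gap between the function and its chord. As $\delta\to0$ this tends to
\begin{equation}
\tfrac12\max_{0\leq u\leq1}(u^{3/5}-u)=\tfrac15\left(\tfrac35\right)^{3/2}.
\end{equation}
The resulting lower bound is attained with $s=0$ and the best $c$, if $\beta$ is adjusted by $O(T^{-1/4})$ to make $\Delta_5=-\Delta_3^*T^{-1/4}$. We conclude that, as $T\to\infty$,
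\begin{equation}\label{sharp}
D_{\min}\sim\left(\frac35\right)^{3/2}
\frac{\left|A-A_0(\nu\tilde q)^{2/5}\right|}{12\nu}\left(\frac{\nu T}{5}\right)^{3/8}.
\end{equation}
Both $\tilde q=q$ and $\tilde q=1/\nu$ have $\nu\tilde q\leq1$, while $A>A_0$. {\em With either of the mass ratios in use, no constant rescaling, however fitted, can keep the dephasing from growing as $T^{3/8}$.}

Finally we free $\tilde q$. The conditions $\Delta_5=\Delta_3=\Delta_2=0$ are equivalent to $\tilde\nu=\nu$, $\tilde A=A$, $\tilde B=B$. With $\lambda=A/A_0=1+924\nu/743$, their only solution is
\begin{align}
\tilde q&=\lambda^{5/2}/\nu\,,\qquad\beta=\alpha_{22}=\lambda^{3/2}\,,\nonumber\\
\tilde a&=\frac{48\pi(\beta-1)+12S}{113\,\beta}\,.\label{best}
\end{align}
For this run Eq.~\eqref{upper} gives $D=O(T^{1/8})$. For nonspinning holes with $q=3$ the values are $\tilde q=9.01$, $\tilde a=0.360$ and $\beta=1.369$. If only Schwarzschild data are available, the same $\tilde q$ and $\beta$ with $\tilde a=0$ give $D=O(T^{1/4})$.

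We must check that the background in Eq.~\eqref{best} is a black hole. For $|\chi_i|\leq1$ we have $12|S|\leq113-76\nu$. Since $\beta>1$, this gives $\tilde a>-1$. It also gives $\tilde a<1$, provided that
\begin{equation}
(48\pi-113)(\lambda^{3/2}-1)<76\nu\,.
\end{equation}
The left side is convex in $\nu$ and vanishes at $\nu=0$. At $\nu=1/4$ it is $18.93$, while the right side is $19$. The inequality therefore holds for all $0<\nu\leq1/4$.

It remains to ask whether a still smaller exponent is possible. If $d=O(T^{1/8})$, Eq.~\eqref{lower} forces $\Delta_5,\Delta_3,\Delta_2\to0$, so the parameters tend to those of Eq.~\eqref{best}. Then $\Delta_1$ tends to a positive multiple of $C-\tilde C$, and Eq.~\eqref{lower} gives $d\geq T^{1/8}/K$ unless $C=\tilde C$. For nonspinning holes,
\begin{equation}
C-\tilde C\approx-2.101\nu-0.371\nu^2+9.016(\lambda-\lambda^{-1/2})^2,
\end{equation}
which is negative for small $\nu$. Thus $C-\tilde C$ is an analytic function of the masses and spins that is not identically zero, and it vanishes only on a set of measure zero.

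{\em Every aligned-spin binary has exactly one fixed choice of run and time rescaling, Eq.~\eqref{best}, with dephasing $O(T^{1/8})$. Its background is always subextremal. Outside a set of binaries of measure zero, no run with any constant rescaling has a smaller exponent.}

These laws describe long inspirals, and they set in slowly. For nonspinning holes with $\tilde q=q=3$ and $\beta=X^{6/5}$, the brackets in Eq.~\eqref{QPN} for the binary and the run differ by
\begin{equation}\label{cancel}
0.970\,v^2-3.67\,v^3+O(v^4)\,.
\end{equation}
These two terms cancel at $v=0.26$, within the range covered by NR, and the first dominates only well below that. A good fit to NR data is thus no evidence of a good fit at earlier times. The run \eqref{best} removes both terms at all frequencies.

\section{Last orbits: A running rescaling}\label{sec:isco}
In the strong field we expand in $\nu$ instead of $v$. We take $\chi_2=0$ and $\tilde a=\chi_1$, and neglect the slow drift of the larger hole's mass and spin due to absorption. The two-timescale expansion~\cite{MillerPound,Wardell,Albertini} gives
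\begin{equation}\label{Q1PA}
Q=Q_0(\Omega)/\nu+Q_1(\Omega)+O(\nu)
\end{equation}
on closed frequency intervals between zero and $\Omega_I$, the frequency of the geodesic innermost stable circular orbit (ISCO). The term $Q_1$ is the post-adiabatic correction, which the PP method lacks.

We assume the balance law $dE/dt=-F$. Here $E=\nu e_0+\nu^2e_1$ is the binding energy of the conservative circular orbits. The rate at which dissipation removes it is $F=\nu^2f_0+\nu^3f_1$, with $f_0>0$ and $f_1$ regular up to $\Omega_I$. With a prime for $d/d\ln\Omega$, we have $Q=-\Omega E'/F$, and so
\begin{equation}
Q_0=-\frac{\Omega e_0'}{f_0}\,,\qquad Q_1=-\frac{\Omega e_1'}{f_0}-\frac{f_1}{f_0}\,Q_0\,.
\end{equation}
At $\Omega_I$, $e_0'$ and $Q_0$ have a simple zero. The minimum of $E$ is shifted to $\Omega_I(1+C_\Omega\nu)$, where $C_\Omega=-e_1'/e_0''$. Thus $f_1$ drops out at the ISCO, and
\begin{equation}\label{Q1isco}
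Q_1(\Omega_I)=-C_\Omega\,Q_0'(\Omega_I)\,.
\end{equation}
The self-force shift is $C_\Omega=1.25102$ for a Schwarzschild hole~\cite{ISCO}, and is also known for Kerr~\cite{Isoyama}.

Now write $\tilde q=1/\nu-\kappa+O(\nu)$. Since $1/\nu=q+2+1/q$, the usual run has $\kappa=2$. We let the rescaling vary along the inspiral, in the manner of Lighthill's strained coordinates~\cite{Lighthill}:
\begin{equation}
dt=\beta\,d\tilde t\,,\qquad\beta=1-\nu\,b(\tilde\Omega)\,.
\end{equation}
Then $\ln\Omega=\ln\tilde\Omega+\nu b+O(\nu^2)$, and
\begin{align}
Q_{\rm PP}&=\tilde q\,Q_0(\tilde\Omega)\,\frac{d\ln\tilde\Omega}{d\ln\Omega}\nonumber\\
&=Q_0/\nu-\kappa Q_0-(bQ_0)'+O(\nu)\,,
\end{align}
with the last line evaluated at $\Omega$. This agrees with Eq.~\eqref{Q1PA} if and only if
\begin{equation}\label{ode}
(bQ_0)'=-(\kappa Q_0+Q_1)\,.
\end{equation}
In that case the two values of $\dot\Omega$ differ by a fraction $O(\nu^2)$. Signals aligned at one frequency of the interval then differ in frequency by $O(\nu^2)$ for a time $O(1/\nu)$, and so differ in phase by $O(\nu)$. For any other $b$ the phase error does not vanish as $\nu\to0$.

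Two solutions of Eq.~\eqref{ode} differ by a multiple of $1/Q_0$, which has a pole at $\Omega_I$. The only solution without that pole is
\begin{equation}\label{b}
b(\Omega)=\frac{1}{Q_0(\Omega)}\int_\Omega^{\Omega_I}\left[\kappa Q_0(z)+Q_1(z)\right]\frac{dz}{z}\,.
\end{equation}
As $\Omega\to0$ we have $Q_0\propto\Omega^{-5/3}$ and $Q_1/Q_0\to0$. At the other end we use l'H\^opital's rule and Eq.~\eqref{Q1isco}. The limits are
\begin{equation}\label{ends}
b(0)=\tfrac35\kappa\,,\qquad b(\Omega_I)=C_\Omega\,.
\end{equation}
For nonspinning holes and $\kappa=2$, inserting Eq.~\eqref{QPN} in Eq.~\eqref{b} gives
\begin{equation}
b=\tfrac65+\tfrac{949}{210}\,v^2-\tfrac{36\pi}{5}\,v^3+O(v^4)\,.
\end{equation}

{\em Exactly one bounded rescaling, Eq.~\eqref{b}, gives the PP inspiral the correct post-adiabatic phase. Its final value is the self-force shift of the ISCO frequency, whatever the value of $\kappa$ and whatever the second-order dissipation.}

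The rule of Ref.~\cite{Islam} amounts here to $b\approx\frac35Q_1/Q_0$, with $\kappa=0$. It follows from Eq.~\eqref{b} far from the ISCO if $Q_0$ is treated as a power law and $Q_1/Q_0$ as a constant. By Eq.~\eqref{Q1isco} it diverges at the ISCO, where Eq.~\eqref{b} is finite.

Equation~\eqref{ends} shows how much the choice of run matters. With $\tilde q=1/\nu$, $b$ must climb from $0$ to $1.251$. With $\tilde q=q$ it starts at $1.2$ and ends at $1.251$.

\section{Late cycles: Ringing of the remnant}\label{sec:QNR}
Let $\omega(\chi)$ be the real part of the fundamental $(2,2)$ quasinormal frequency of a Kerr hole of unit mass. A remnant of mass $M_f$ and spin $\chi_f$ rings at $\omega(\chi_f)/M_f$, and the rescaled run rings at $\omega(\tilde a)/\beta$. With $\tilde q$ fixed, equating these conflicts in general with Eq.~\eqref{chirp}. With $\tilde q$ free, both conditions hold if and only if
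\begin{equation}\label{twoend}
\beta=\beta_R\equiv\frac{M_f\,\omega(\tilde a)}{\omega(\chi_f)}\,,\qquad
\tilde q=\tilde q_R\equiv\frac{\beta_R^{5/3}}{\nu}\,.
\end{equation}
{\em For any background spin, including zero, exactly one run and one constant rescaling reproduce both the early chirp and the ringing frequency.} The choice $\tilde a=\chi_f$ reproduces all the quasinormal frequencies and damping times.

Consider now nonspinning holes at first order in $\nu$. The remnant acquires the energy and angular momentum of the particle at the ISCO~\cite{HB,BKL}, so $M_f=1-(1-\sqrt{8/9})\nu$ and $\chi_f=2\sqrt3\,\nu$. For small spin~\cite{HK,BPT},
\begin{align}
\omega(\chi)&=0.37367\left[1+0.3366\,\chi+O(\chi^2)\right],\nonumber\\
\Omega_I(\chi)&=6^{-3/2}\left[1+11\cdot6^{-3/2}\chi+O(\chi^2)\right].
\end{align}
For $\tilde a=0$ this gives $\beta_R=1-b_R\nu$, with\footnote{Reference~\cite{Islam} has the same first-order formula but quotes $1.46$. That is the number one obtains by differentiating the global fit $\omega=1.5251-1.1568(1-\chi)^{0.1292}$ of Ref.~\cite{BCW}, which overestimates the slope at $\chi=0$.}
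\begin{equation}\label{bR}
b_R=1-\sqrt{8/9}+2\sqrt3\,(0.3366)=1.223\,.
\end{equation}

We can now ask which run matches the chirp, the ISCO frequency and the ringing frequency all at once. With $\beta=1-b_c\nu$ constant and $\tilde a=a_1\nu$, the three conditions are
\begin{align}
b_c&=\tfrac35\kappa\,,\nonumber\\
b_c+0.7485\,a_1&=1.251\,,\nonumber\\
b_c+0.3366\,a_1&=1.223\,.\label{three}
\end{align}
Their solution is
\begin{equation}\label{solution}
b_c=1.20\,,\qquad\kappa=2.00\,,\qquad a_1=0.07\,.
\end{equation}
{\em At first order, the run that matches all three stages has very nearly the mass ratio of the binary, and only 2\% of the spin of the remnant.} This answers the question of Ref.~\cite{PK} about the Schwarzschild background. The rise in ringing frequency caused by the remnant is almost exactly supplied by the compression of time that the inspiral already requires. We know of no principle behind the closeness of $6/5$, $1.251$ and $1.223$.

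Equation~\eqref{solution} does not fix $\tilde q$ at higher order. The usual continuation, $\tilde q=q$, is not symmetric in the two holes, although the phase and the remnant are. The simplest symmetric continuation with $\kappa=2$ that obeys Eq.~\eqref{chirp} is
\begin{equation}\label{sym}
\tilde q=\frac1\nu-2=q+\frac1q\,,\qquad\beta=\alpha_{22}=(1-2\nu)^{3/5},
\end{equation}
with $\tilde a=0$. Beyond first order this is a choice, not a derivation, and Table~\ref{tab:ring} tests it against the exact solution \eqref{twoend}.

\begin{table*}
\caption{Ringing frequency of a rescaled Schwarzschild run, for nonspinning binaries. The remnant masses are published NR values~\cite{SXS}. The frequencies $\omega(\chi_f)$, in units of the remnant mass, are those tabulated in Ref.~\cite{PK}, and for $q=1$ the Kerr value~\cite{BCW} at $\chi_f=0.6865$. The next two columns evaluate Eq.~\eqref{twoend}. The last five give the fractional frequency error $\beta_R/\beta-1$ for different choices of $\beta$. The first two choices violate the chirp condition \eqref{chirp}, and the last three satisfy it.}\label{tab:ring}
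$$
\begin{array}{|c|c|c|c|c|c||r|r||r|r|r|}\hline
 & & & & & &\beta=X&\beta=X^{3/2}&\beta=X^{6/5}&\beta=1&\beta=(1-2\nu)^{3/5}\\
q&M_f&\omega(\chi_f)&\beta_R&\tilde q_R&q+1/q&\tilde q=q&\tilde q=q&\tilde q=q&\tilde q=1/\nu&\tilde q=q+1/q\\ \hline
1&0.9516&0.5267&0.675&2.08&2.00&35.0\%&91.0\%&55.1\%&-32.5\%&2.3\%\\
2&0.9612&0.5021&0.715&2.57&2.50&7.3\%&31.4\%&16.4\%&-28.5\%&1.8\%\\
3&0.9713&0.4755&0.763&3.40&3.33&1.8\%&17.5\%&7.8\%&-23.7\%&1.2\%\\
4&0.9779&0.4567&0.800&4.31&4.25&0.0\%&11.8\%&4.6\%&-20.0\%&0.8\%\\
8&0.9894&0.4208&0.879&8.16&8.13&-1.2\%&4.8\%&1.2\%&-12.1\%&0.3\%\\ \hline
\end{array}
$$
\end{table*}

{\em At every tabulated mass ratio, Eq.~\eqref{sym} has the exact chirp mass and gives the ringing frequency to better than 2.5\%, with no fitted parameter.} It also improves on the usual run at early times. Since $X^2<1-2\nu<1$, it makes the coefficient in Eq.~\eqref{sharp} strictly smaller.

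\section{Comparison with fitted rescalings}\label{sec:Comp}
The fits of Refs.~\cite{Surr3,IK,IKsize,IFK} use $\tilde q=q$, so they should be compared with $\beta=X^{6/5}$. For $q=3$, the long waveform of Ref.~\cite{IK} gives $0.7069$, or $0.7071$ from the inspiral alone. Equation~\eqref{chirp} gives $0.7081$, and Eq.~\eqref{PKscale} gives $0.6495$. For $q=1$ the fit gives $0.456$~\cite{IFK}, and the two formulas give $0.435$ and $0.354$.

The fit of Ref.~\cite{Surr3} begins $\beta=1-1.238/q$. Its coefficient lies between the two limits in Eq.~\eqref{ends}, and close to $b_R$. The factor $\beta/X\approx1-0.23/q$ was attributed in Ref.~\cite{IKsize} to the size of the smaller hole. Most of it is the factor $X^{1/5}\approx1-0.2/q$, which arises for point masses.

For the modes $\ell=m=2,3,4,5$, Eq.~\eqref{alpha} gives coefficients of $-1/q$ in $\alpha$ equal to $1.2$, $2.8$, $3.4$ and $4.0$. The fitted values are $1.33$, $3.07$, $3.91$ and $4.51$~\cite{Surr3}. The leading-order amplitudes thus account for roughly nine tenths of each.

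Reference~\cite{Islam}, with $\kappa=0$, finds coefficients of $\nu$ of magnitude $0.62$ in the inspiral and $1.29$ near merger. The first lies within the range from $0$ to $1.25$ that $b$ must cross for that run, and the second is close to $C_\Omega$ and $b_R$. By Eq.~\eqref{twoend}, the difference between the earliest and latest rescalings can be removed without any change of background.

\section{Conclusions}\label{sec:Conclusions}
The parameters of a PP run matter as much as its rescaling. For long inspirals, Eq.~\eqref{best} lowers the growth of the dephasing to $T^{1/8}$, from $T^{5/8}$ for the barycenter rescaling and $T^{3/8}$ for any fit with the usual mass ratios. For signals that include the merger, Eq.~\eqref{twoend} or its approximation \eqref{sym} matches both ends of the waveform with Schwarzschild data.

These are different runs. For nonspinning holes Eq.~\eqref{best} has $b_c=-1.87$ and $a_1=2.49$, so by Eq.~\eqref{three} it moves the ringing frequency the wrong way. Post-adiabatic accuracy throughout the inspiral needs the running rescaling \eqref{b}. Its values between the two limits depend on second-order self-force data~\cite{Wardell}, and we have not evaluated them. Nor have we treated the amplitude near the peak, or the overall mismatch of the run \eqref{sym} with NR. The latter could be found with the existing surrogate~\cite{Surr3}.

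The freedom we have used is special to circular orbits. The periastron advance of a slightly eccentric orbit is $6\pi v^2$ per revolution at leading order, and that of a rescaled run is $6\pi\beta^{2/3}v^2$. Matching this as well as the chirp forces $\beta=1$ and $\tilde q=1/\nu$, so eccentric mergers will need another way to account for the remnant.

\end{document}
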